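\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,tabularx,amsthm,amsmath,amssymb,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\noindent\emph{Proof of Claim.}}{\hfill$\diamond$\par\medskip}

\newcommand{\KT}{\textup{ACCM-KT}\xspace}
\newcommand{\GKT}{\textup{ACCM-GKT}\xspace}
\newcommand{\BRKT}{\textup{BR-ACCM-KT}\xspace}
\newcommand{\BRGKT}{\textup{BR-ACCM-GKT}\xspace}
\newcommand{\CHlog}{\ensuremath{\mathrm{CH}[\log]}\xspace}
\newcommand{\PHlog}{\ensuremath{\mathrm{PH}[\log]}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}

\title{One Manipulator Suffices: The Exact Complexity of\\ Adaptive Manipulation in Knockout Tournaments}
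\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{knockout tournament} with random game outcomes, a coalition can help a favorite player by throwing games, and it can choose these games round by round. Chaudhary, Molter, and Zehavi (AAAI 2025) studied the problem of deciding whether the favorite can be made to win with probability at least $t$. They proved it hard for every level of the polynomial hierarchy and asked whether it is PSPACE-hard.

We determine the complexity of this problem exactly. It is complete for \CHlog, the extension of the counting hierarchy to logarithmically many counting quantifiers. Hence, it is PSPACE-hard if and only if $\CHlog=\mathrm{PSPACE}$. Completeness holds even if the coalition is a \emph{single player}, every game is deterministic or a fair coin toss, and $t$ is any fixed rational number in $(0,1)$. Under the same restrictions, the problem is PSPACE-complete for imbalanced tournaments. These results conflict with the polynomial-time algorithm stated in the earlier paper for coalitions of constant size, and we give a $16$-player instance on which that algorithm fails. We also classify the case $t=1$ and the computation of best responses. Finally, unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no polynomial-time algorithm even if one player takes part in all random games.
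\end{abstract}

\section{Introduction}

A \emph{knockout tournament} places $n$ players at the leaves of a complete binary tree. In each round, players at sibling vertices meet, the loser leaves the competition, and the winner moves to the parent. After $\log n$ rounds, one player is left. Since the identity of an opponent matters so much in this format, a player can help a friend in a distant part of the tree by losing at the right moment.

The algorithmic study of this kind of \emph{coalition manipulation} goes back to Russell and Walsh~\cite{RW09}, who gave a polynomial-time algorithm for the case where all games are deterministic. Mattei et al.~\cite{MGKM15} allowed random games, with the coalition committing to its behavior in advance. Chaudhary, Molter, and Zehavi~\cite{CMZ25} then introduced the \emph{adaptive} problem, in which the coalition watches the tournament unfold. Their main theorem states that this problem is hard for every level of the polynomial hierarchy (PH). The best known upper bound is PSPACE. They asked whether the problem is PSPACE-hard, and whether it is fixed-parameter tractable with respect to either of two natural parameters. We are not aware of later progress on these three questions, and we address all of them.

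\subsection{The Model}

We use the model of~\cite{CMZ25} without change. An instance of \textsc{Adaptive Constructive Coalition Manipulation for Knockout Tournaments} (\KT) specifies a seeded tournament, the winning probabilities for all pairs of players, a coalition $C$, a favorite $e^*$, and a threshold $t$. Before each round, the coalition sees all players who are still competing and decides which of its members lose on purpose. The question is whether it can make $e^*$ win with probability at least $t$. In the generalized problem \GKT, the tree need not be balanced. The \emph{best response} problems \BRKT and \BRGKT ask for an optimal decision in the first round.

\subsection{Our Results and Proof Ideas}

A counting quantifier asserts that at least a given number of strings have some property. Constantly many such quantifiers in front of a polynomial-time predicate define the counting hierarchy CH. We write \CHlog for the class obtained from logarithmically many. Thus,
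\[
\mathrm{PH}\subseteq \mathrm{P}^{\mathrm{PP}}\subseteq \mathrm{CH}\subseteq\CHlog\subseteq\mathrm{PSPACE},
\]
where the first inclusion is Toda's theorem~\cite{Tod91}.

\subparagraph{Classical Complexity.} Our main results are the following.
\begin{itemize}
\item \KT is \CHlog-complete, even if $|C|=1$, all probabilities are in $\{0,\frac12,1\}$, and $t$ is any fixed rational number in $(0,1)$. Under the same restrictions, \GKT is PSPACE-complete (Theorem~\ref{thm:main}).
\item \KT is PSPACE-hard if and only if $\CHlog=\mathrm{PSPACE}$ (Corollary~\ref{cor:pspace}).
\item Computing a best response is polynomial-time equivalent to the decision problem, even if $|C|=1$ (Theorem~\ref{thm:br} and Corollary~\ref{cor:br}). Previously, it was known to be NP-hard~\cite{CMZ25}.
\end{itemize}
All hardness proofs in~\cite{CMZ25} use coalitions of unbounded size. We do not decide whether \CHlog equals PSPACE. Note that an unconditional proof that \KT is not PSPACE-hard would separate P from PSPACE.

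A single manipulator cannot choose a truth assignment. It only chooses when to lose, and so it faces an optimal stopping problem. The value of such a problem is built from averages and from maxima with constants. Both operations are convex, whereas a counting quantifier is a step function. We overcome this with the identity
\[
\binom S2+\binom{M-S}2+S(M-S)=\binom M2 ,
\]
applied to $M$ statements of which $S$ are true. Each of the three terms can be produced by one stopping decision about these statements and their negations. A small change to the first term adds $1$ exactly when $S$ reaches the threshold, and all other dependence on $S$ cancels. In this way, one round of the tournament evaluates one counting quantifier. The quantified strings come from coin tosses in parts of the tree that the manipulator merely observes. For the matching upper bound, we express each round of an arbitrary tournament by two quantifiers.

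\subparagraph{Winning with Certainty.} The reduction in~\cite{CMZ25} has $t=1$. This case is complete for \PHlog, the analogue of \CHlog with only existential and universal quantifiers, and it lies in coNP for coalitions of constant size (Theorem~\ref{thm:sure}). Here the hardness is that of~\cite{CMZ25}, and we supply the upper bounds. They explain why our main theorem needs $t<1$.

\subparagraph{Parameterized Hardness.} The two parameters proposed in~\cite{CMZ25} are $|C|$ and the minimum size $x$ of a \emph{random game cover}, which is a set of players that meets every pair with a random outcome. For each of them, \KT is already intractable when the parameter equals one.
\begin{itemize}
\item For $|C|=1$, there is no polynomial-time algorithm unless $\mathrm P=\CHlog$ (Theorem~\ref{thm:main}).
\item For $x=1$, there is no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm W[1]$ (Theorem~\ref{thm:cover}).
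\end{itemize}
The first statement conflicts with the $n^{O(|C|)}$-time algorithm in~\cite[Section~4]{CMZ25}. That algorithm lets a decision depend on only part of what the coalition sees. Section~\ref{sec:dp} gives an instance of value $\frac34$ on which it returns $\frac12$.

\subsection{Additional Related Works}

\subparagraph{Manipulation in Tournaments.} Several of our gadgets build on~\cite{CMZ25}. From there we take the idea of checking an assignment by a game between a random variable player and a random constraint player, the use of dummy players to schedule games, and the ladders in which the player who defeats a designated player wins the whole ladder. A separate line of work lets the organizer choose the seeding~\cite{VAS09,AGM18}. For recent results on that problem with random outcomes, see Bla\v{z}ej et al.~\cite{BGRS24}.

\subparagraph{Games Against Nature and Counting.} Papadimitriou~\cite{Pap85} showed that games against nature with polynomially many rounds capture PSPACE. Azar and Micali~\cite{AM12} characterized CH by rational proofs with constantly many rounds. The idea that maximizing an expected reward can evaluate counting quantifiers, with exponentially small margins, comes from their work, and the quadratic terms in our identity are inspired by their use of Brier's scoring rule. Their prover reports counts, whereas our manipulator can only stop or continue. Our results concern exact values. For the approximation of optimal stopping values to fixed accuracy, see Goldberg and Chen~\cite{GC18}.

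\section{Problem Statements and Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $(a)_+=\max\{a,0\}$, and $\one[\cdot]$ denotes an indicator. Logarithms are binary. Hardness of decision problems refers to polynomial-time many-one reductions.

\subsection{Adaptive Coalition Manipulation}

A \emph{generalized tournament} is a rooted tree in which every inner vertex has two children and the leaves are labeled bijectively by a set $N$ of $n$ players. If the tree has height $h$, then a vertex at distance $i$ from the root has \emph{level} $h-i$. There are $h$ rounds, and the games at the inner vertices of level $j$ are played in round $j$. A player whose leaf has level $j$ \emph{enters at level $j$}, and first plays in round $j+1$. The tournament is \emph{balanced} if all players enter at level $0$, in which case $n=2^h$.

Player $a$ wins a game against $b$ with a given rational probability $p(a,b)=1-p(b,a)$, independently of other games. We say that $a$ \emph{beats} $b$, or that $b$ \emph{loses to} $a$, if $p(a,b)=1$. Their game is \emph{fair} if $p(a,b)=\frac12$. A \emph{random game cover} is a set of players that contains $a$ or $b$ whenever $0<p(a,b)<1$.

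The \emph{configuration} after round $j$ lists all remaining players with their positions. A \emph{profile} for a round specifies which members of the coalition $C\subseteq N$ \emph{throw} their games, that is, lose them with certainty. Two opponents may not both throw. A \emph{strategy} assigns a profile to each round and each configuration at the start of that round.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\KT (respectively, \GKT)\\[4pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & A balanced (respectively, generalized) tournament on $N$, the probabilities $p$, a coalition $C\subseteq N$, a favorite $e^*\in N$, and a rational $t\in[0,1]$.\\
Question: & Does some strategy make $e^*$ the winner with probability at least $t$?
\end{tabularx}
\end{minipage}}\end{center}

Let $\val_h(\sigma)=1$ if $e^*$ is the winner in the final configuration $\sigma$, and $\val_h(\sigma)=0$ otherwise. For a configuration $\sigma$ after round $j<h$, let
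\begin{equation}\label{eq:bellman}
\val_j(\sigma)=\max_{\alpha}\ \E\bigl[\val_{j+1}(\sigma')\mid\sigma,\alpha\bigr],
\end{equation}
where $\alpha$ ranges over the profiles and $\sigma'$ is the next configuration. Let $\sigma_0$ be the initial configuration. By backward induction, $\val_0(\sigma_0)$ is the largest winning probability that a strategy can achieve, and this remains true if strategies may remember all earlier rounds. We call it the \emph{value} of the instance. A \emph{best response} is a profile that attains the maximum for $\sigma_0$. The problems \BRKT and \BRGKT ask for a best response in a balanced and a generalized tournament, respectively.

\subsection{Counting Formulas and Complexity Classes}

A \emph{counting formula} with $d\ge1$ quantifiers is an expression
\[
\Phi=\mathsf C^{\theta_1}x_1\ \mathsf C^{\theta_2}x_2\cdots\mathsf C^{\theta_d}x_d\ \varphi(x_1,\dots,x_d).
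\]
Here $\varphi$ is a Boolean circuit, each $x_i$ ranges over $\{0,1\}^m$, and each $\theta_i\in[2^m]$ is written in binary. Let $F_d=\varphi$ and
\[
F_{i-1}(x_1,\dots,x_{i-1})=\one\Bigl[\sum_{x_i}F_i(x_1,\dots,x_i)\ge\theta_i\Bigr].
\]
The formula is \emph{true} if $F_0=1$. The thresholds $1$ and $2^m$ give the quantifiers $\exists$ and $\forall$.

\begin{definition}
A language is in \CHlog if a polynomial-time algorithm maps each word $w$ to a counting formula with $O(\log|w|)$ quantifiers that is true exactly when $w$ is in the language. It is in \PHlog if this is possible using only $\exists$ and $\forall$.
\end{definition}

Both classes are closed under polynomial-time many-one reductions. A constant number $k$ of quantifiers gives the $k$th level of $\mathrm{CH}=\mathrm{PP}\cup\mathrm{PP}^{\mathrm{PP}}\cup\cdots$~\cite{Wag86,Tor91}. With no bound on $d$, deciding the truth of a counting formula is PSPACE-complete: it can be done by depth-first evaluation, and it includes \textsc{Quantified Boolean Formula}~\cite{AB09}.

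\subsection{Building and Balancing Tournaments}

We assemble generalized tournaments from \emph{gadgets}, which are subtournaments whose vertices have prescribed levels. A \emph{dummy} is a player who loses to all non-dummy players. To \emph{raise} a gadget to level $j$, we let its winner meet a new dummy in every further round up to round $j$. To \emph{join} $2^a$ gadgets, we raise them to the largest level among their roots and then make these roots the leaves of a complete binary tree of height $a$. Every pair of players for which we specify nothing gets an arbitrary deterministic outcome.

\begin{lemma}\label{lem:balance}
Consider a generalized instance with $h$ rounds in which all coalition players enter at level~$0$. In time polynomial in its size and in $2^h$, we can compute a balanced instance with $2^h$ players that has the same coalition, value, and best responses. All new probabilities are $0$ or $1$.
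\end{lemma}
\begin{proof}
Replace each leaf of level $j>0$ by a complete tree of height $j$ that holds the old player and $2^j-1$ new players. New players lose to all old players, and games between new players are deterministic. The added trees contain no coalition player. Hence, the play in each of them is predetermined, and the old player reaches its former leaf in round $j$. The reachable configurations of the two instances therefore correspond bijectively, with equal transition probabilities under every profile.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

We first prove the main theorem. We then turn to small random game covers and to best responses.

\subsection{Classical Hardness Results}

\begin{theorem}\label{thm:main}
\KT is \CHlog-complete and \GKT is $\mathrm{PSPACE}$-complete. For every fixed rational $t\in(0,1)$, both statements hold even if the threshold is $t$, the coalition has one player, and all probabilities are in $\{0,\frac12,1\}$.
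\end{theorem}

The following lemma replaces each counting quantifier by an average, a maximum with a constant, and a second average. In it, $u$ and $v$ are uniformly distributed.

\begin{lemma}\label{lem:normal}
Let $\Phi$ be a counting formula with $d$ quantifiers over $\{0,1\}^m$. Put
\[
M=2^m,\qquad \mathcal U=[4]\times[M]\times[M],\qquad \mathcal V=[2M],\qquad \lambda=\frac{M-1}{16M},\qquad \mu=\frac1{8M^2},
\]
and identify $\mathcal U$ with $\{0,1\}^{2m+2}$ and $\mathcal V$ with $\{0,1\}^{m+1}$. There are functions $G_i:(\mathcal U\times\mathcal V)^i\to\{0,1\}$ for $0\le i\le d$ such that $G_0$ is the truth value of $\Phi$, a circuit for $G_d$ can be computed from $\Phi$ in polynomial time, and
\begin{equation}\label{eq:normal}
\E_{u\in\mathcal U}\Bigl(\E_{v\in\mathcal V}\,G_i(z,u,v)-\tfrac12\Bigr)_+=\lambda+\mu\,G_{i-1}(z)
\end{equation}
for all $i\in[d]$ and $z\in(\mathcal U\times\mathcal V)^{i-1}$.
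\end{lemma}
\begin{proof}
A \emph{statement of depth $i$} is a tuple $g=(\beta;x_1,\dots,x_i)$, where $\beta$ is one of the four functions $\{0,1\}\to\{0,1\}$. Its truth value is $\beta(F_i(x_1,\dots,x_i))$. Replacing $\beta$ by $1-\beta$ gives the negation $\neg g$. Using the constant functions, we fix a true statement $\top$ and a false statement $\bot$ of each depth.

A statement $g$ of depth $i-1$ has $M$ \emph{children} $g_1,\dots,g_M$, obtained by keeping $\beta$ and appending the possible strings $x_i$ in lexicographic order. Let $\theta=M-\theta_i+1$ if $\beta$ is the negation function, and $\theta=\theta_i$ otherwise. For all four functions $\beta$, we have $\theta\in[M]$, and $g$ is true if and only if at least $\theta$ of its children are true.

For $y\in[M]$, let $\kappa(y)=y-\one[y=\theta]$. For $u=(\tau,y,y')\in\mathcal U$, define a list $\Lambda(g,u)$ of $2M$ statements of depth $i$ as follows.
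\begin{itemize}
\item If $\tau=1$, take $g_1,\dots,g_M$, then $M-\kappa(y)$ copies of $\top$, and $\kappa(y)$ copies of $\bot$.
\item If $\tau=2$, take $\neg g_1,\dots,\neg g_M$, then $M-y$ copies of $\top$, and $y$ copies of $\bot$.
\item If $\tau=3$, take $M$ copies of $g_y$ and $M$ copies of $\neg g_{y'}$.
\item If $\tau=4$, take $2M$ copies of $\bot$.
\end{itemize}
Let $a_y$ be the truth value of $g_y$, let $S=\sum_y a_y$, and let $\frac12+\delta(u)$ be the fraction of true statements in $\Lambda(g,u)$. In the four cases, $\delta(u)$ equals
\[
\frac{S-\kappa(y)}{2M},\qquad \frac{M-S-y}{2M},\qquad \frac{a_y-a_{y'}}2,\qquad -\frac12 .
\]
The first two expressions do not depend on $y'$, so each occurs $M$ times. Moreover, $\sum_{y\in[M]}(S-y)_+=\binom S2$ and $(S-\theta+1)_+-(S-\theta)_+=\one[S\ge\theta]$. It follows that
\begin{align}
2\sum_{u\in\mathcal U}(\delta(u))_+
&=\sum_y(S-\kappa(y))_++\sum_y(M-S-y)_++\sum_{y,y'}(a_y-a_{y'})_+\notag\\
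&=\binom S2+\one[S\ge\theta]+\binom{M-S}2+S(M-S)\notag\\
&=\binom M2+\one[g\text{ is true}].\label{eq:identity}
\end{align}

Now let $g^{(0)}$ be the statement of depth $0$ in which $\beta$ is the identity. Given $u_1,v_1,\dots,u_i,v_i$, let $g^{(j)}$ be entry number $v_j$ of $\Lambda(g^{(j-1)},u_j)$ for $j\in[i]$. Define $G_i(u_1,v_1,\dots,u_i,v_i)$ to be the truth value of $g^{(i)}$. Then $G_0=F_0$. Since $|\mathcal U|=4M^2$, dividing~\eqref{eq:identity} by $8M^2$ gives~\eqref{eq:normal}.

A single entry of a list can be written down using arithmetic on numbers with $O(m)$ bits, without evaluating any statement. Thus, we can compute $G_d$ in polynomial time by constructing $g^{(d)}$ and evaluating $\varphi$ once. The standard simulation of algorithms by circuits yields the required circuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Containment is shown in Theorem~\ref{thm:upper}. For hardness, fix $t$ and let $\Phi$ be a counting formula with $d$ quantifiers. In polynomial time, we construct a generalized instance with $d+O(\log|\Phi|)$ rounds whose value is at least $t$ if and only if $\Phi$ is true. Its only coalition player enters at level $0$.

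Apply Lemma~\ref{lem:normal}, and let $\psi$ be a circuit for $G_d$ made of NAND gates with two inputs. By adding unused inputs and gates, we may assume that $\psi$ has $s$ inputs and $s$ gates, where $s$ is a power of two. Its \emph{wires} are the $s$ inputs and the $s$ gate outputs. There are $K=2s^2$ pairs of a wire and a gate.

\subparagraph{Wire Gadget.} For each wire $w$, two \emph{wire players} $w^0$ and $w^1$ enter just in time to play a fair game. This game takes place
\begin{itemize}
\item in round $i$, if $w$ is an input bit of $u_i$,
\item in round $i+1$, if $w$ is an input bit of $v_i$, and
\item in round $d+1$, for every other wire.
\end{itemize}
We raise the gadget to level $d+2$. If $w^b$ wins, we say that $w$ gets the bit $b$. The tournament thus generates independent uniform strings $u_1,v_1,\dots,u_d,v_d$. Write $z_i=(u_1,v_1,\dots,u_i,v_i)$. After round $i\in[d]$, the strings $z_{i-1}$ and $u_i$ can be read from the configuration, while $v_i$ is not yet determined.

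\subparagraph{Gate Gadget.} For each gate $\gamma$, four \emph{gate players} $\gamma^{00},\gamma^{01},\gamma^{10},\gamma^{11}$ enter at level $d$ and play a two-round tournament of fair games. The winner is known after round $d+2$. It represents a uniformly random guess for the two input bits of $\gamma$.

\subparagraph{Test Gadget.} A wire player $w^b$ and a gate player $\gamma^{b_1b_2}$ are in \emph{conflict} if at least one of the following holds:
\begin{itemize}
\item for some $j\in\{1,2\}$, the wire $w$ is the $j$th input of $\gamma$ and $b\ne b_j$;
\item $w$ is the output of $\gamma$ and $b\ne 1-b_1b_2$;
\item $w$ is the output of $\psi$ and $b=0$.
\end{itemize}
If they are in conflict, the gate player beats the wire player. Otherwise, the wire player beats the gate player. Games between two wire players or between two gate players are fair. We join the $2s$ wire gadgets into $T_{\rm wires}$ and the $s$ gate gadgets into $T_{\rm gates}$. Joining these two gives $T_{\rm test}$.

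Let $Z$ be the number of conflicting pairs among the $2s$ wire players and $s$ gate players who remain after round $d+2$.

\begin{claim}\label{claim:test}
Given the first $d+2$ rounds, a wire player wins $T_{\rm test}$ with probability $1-Z/K$. Furthermore, $\Pr[Z=0\mid z_d]=8^{-s}G_d(z_d)$.
\end{claim}
\begin{claimproof}
The winners of $T_{\rm wires}$ and $T_{\rm gates}$ are independent and uniform among the remaining wire players and gate players, respectively. This proves the first assertion.

We have $Z=0$ exactly when every gate guess agrees with the bits on the input wires of that gate, every gate output is the NAND of these bits, and the output of $\psi$ gets the bit $1$. Fix the bits on all $s$ inputs of $\psi$. The gate outputs and guesses have $2^s4^s$ equally likely outcomes. By induction along the circuit, exactly one outcome meets the first two conditions. It meets the third if and only if $G_d(z_d)=1$.
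\end{claimproof}

\subparagraph{Stopping Gadget.} This gadget contains the coalition player $c$ and players $o_0,\dots,o_{d+3}$. Players $c$ and $o_0$ enter at level $0$ and meet in round $1$. For $j\ge1$, player $o_j$ enters at level $j$ and meets the winner of the gadget's previous game in round $j+1$. We let
\begin{itemize}
\item $c$ beat $o_0,\dots,o_{d+2}$ and lose to $o_{d+3}$,
\item $o_j$ beat $o_{j'}$ whenever $j<j'$,
\item $o_0,\dots,o_{d+2}$ beat all wire and gate players, and
\item $o_{d+3}$ lose to all wire and gate players.
\end{itemize}
Joining the stopping gadget and $T_{\rm test}$ gives $T_{\rm main}$.

For $0\le j\le d+2$, we say that $c$ \emph{stops at time $j$} if it throws its game against $o_j$. This decision is made after round $j$. If $c$ stops at time $j$, then $o_j$ wins $T_{\rm main}$. If $c$ never stops, then $o_{d+3}$ wins the stopping gadget, and the winner of $T_{\rm test}$ wins $T_{\rm main}$. In all cases, $c$ is out after round $d+4$.

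We call $o_0,\dots,o_{d+2}$, the wire players, and the gate players \emph{candidates}, and we give each candidate $e$ a \emph{prize} $\pi(e)$. Define
\[
A_d=1-\frac1K,\qquad B_d=\frac{8^{-s}}K,\qquad
A_{i-1}=A_i+\bigl(\tfrac12+\lambda\bigr)B_i,\qquad B_{i-1}=\mu B_i\qquad(i\in[d]).
\]
Since $\frac12+\lambda+\mu<1$, the interval $[A_{i-1},A_{i-1}+B_{i-1}]$ is contained in $[A_i,A_i+B_i]$. Hence, all these intervals lie in $[\frac12,1]$. Wire players get prize $1$, gate players get prize $0$, and
\[
\pi(o_i)=A_i+\tfrac12B_i\quad(0\le i\le d),\qquad \pi(o_{d+1})=0,\qquad \pi(o_{d+2})=A_d .
\]
All prizes lie in $[0,1]$. The prizes and the numbers $A_i,B_i$ have binary expansions with $O(s+dm)$ digits.

\begin{claim}\label{claim:stop}
If $c$ throws its first game, the winner of $T_{\rm main}$ has prize $A_0+\frac12B_0$. If $c$ does not throw its first game, the largest expected prize that it can achieve is $A_0+B_0G_0$.
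\end{claim}
\begin{claimproof}
The first assertion is the definition of $\pi(o_0)$. For $j\in[d+2]$, let $Y_j$ be the largest achievable expected prize given the results of the first $j$ rounds, assuming that $c$ has not stopped before time $j$. By Claim~\ref{claim:test}, and since $Z$ is a nonnegative integer,
\[
Y_{d+2}=\max\{1-1/K,\ 1-Z/K\}=A_d+\one[Z=0]/K .
\]
For $j\le d+1$, comparing the two options of $c$ gives
\begin{equation}\label{eq:stop}
Y_j=\max\bigl\{\pi(o_j),\ \E[Y_{j+1}\mid\text{first $j$ rounds}]\bigr\}.
\end{equation}
We show by downward induction on $i=d,\dots,0$ that
\begin{equation}\label{eq:induction}
\E[Y_{i+1}\mid z_i]=A_i+B_iG_i(z_i).
\end{equation}

Since $\pi(o_{d+1})=0$, the maximum in~\eqref{eq:stop} for $j=d+1$ equals its second term. Also, $z_d$ is determined by the first $d+1$ rounds. By Claim~\ref{claim:test},
\[
\E[Y_{d+1}\mid z_d]=\E[Y_{d+2}\mid z_d]=A_d+B_dG_d(z_d).
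\]
Now assume~\eqref{eq:induction} for some $i\in[d]$. The random results of the first $i$ rounds are exactly $z_{i-1}$ and $u_i$. Therefore,
\begin{align*}
Y_i&=\max\bigl\{A_i+\tfrac12B_i,\ A_i+B_i\,\E_vG_i(z_{i-1},u_i,v)\bigr\}\\
&=A_i+\tfrac12B_i+B_i\bigl(\E_vG_i(z_{i-1},u_i,v)-\tfrac12\bigr)_+ .
\end{align*}
Averaging over $u_i$ and using~\eqref{eq:normal}, we obtain
\[
\E[Y_i\mid z_{i-1}]=A_i+\tfrac12B_i+B_i\bigl(\lambda+\mu G_{i-1}(z_{i-1})\bigr)=A_{i-1}+B_{i-1}G_{i-1}(z_{i-1}).
\]
This completes the induction. The case $i=0$ is the second assertion.
\end{claimproof}

\subparagraph{Lottery Gadget.} It remains to turn prizes into winning probabilities for $e^*$, using only fair and deterministic games. Fix an integer $q$ with $2^{-q}\le\min\{t,1-t\}$. Choose a power of two $L=O(q+s+dm)$ such that $2^{-q}A_0$, $2^{-q-1}B_0$, and all numbers $2^{-q}\pi(e)$ are integer multiples of $2^{-L}$. In particular, $2^{-L}\le2^{-q-1}B_0\le 2^{-q-1}$. Put
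\[
t'=2^{-L}\lceil 2^Lt\rceil,\qquad \pi'(e)=t'+2^{-q}\bigl(\pi(e)-A_0-B_0\bigr).
\]
Since $-1\le\pi(e)-A_0-B_0\le\frac12$, we have
\[
0\le t-2^{-q}\le\pi'(e)<t+2^{-L}+2^{-q-1}\le1 .
\]
As $\pi'(e)$ is a multiple of $2^{-L}$, there is a set $I(e)\subseteq[L]$ with $\pi'(e)=\sum_{i\in I(e)}2^{-i}$.

For each $i\in[L]$, two \emph{lottery players} $f_i$ and $\bar f_i$ enter at level $d+4$ and play a fair game. We join these $L$ games into $T_{\rm lottery}$. For all other pairs of lottery players, the one who comes first in the order $f_1,\dots,f_L,\bar f_1,\dots,\bar f_L$ beats the other. A candidate $e$ loses to $f_i$ for $i\in I(e)$ and beats all other lottery players.

We join $T_{\rm main}$ and $T_{\rm lottery}$. The winner meets $e^*$, who enters just before the final. Player $e^*$ beats all lottery players and loses to all candidates.

\begin{claim}\label{claim:lottery}
Under every strategy, $e^*$ wins with probability $\E[\pi'(e)]$, where $e$ is the winner of $T_{\rm main}$.
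\end{claim}
\begin{claimproof}
Player $f_i$ wins $T_{\rm lottery}$ exactly when it wins its first game and $f_1,\dots,f_{i-1}$ lose theirs. This has probability $2^{-i}$. These games take place in round $d+5$, when $c$ is already out, so they are independent of $e$. Given $e$, a lottery player thus reaches the final with probability $\sum_{i\in I(e)}2^{-i}=\pi'(e)$.
\end{claimproof}

\noindent\emph{Correctness.} By Claim~\ref{claim:lottery}, maximizing the winning probability of $e^*$ is the same as maximizing the expected prize. If $\Phi$ is true, then the optimal expected prize is $A_0+B_0$ by Claim~\ref{claim:stop}, and the value of the instance is $t'\ge t$. If $\Phi$ is false, then the optimal expected prize is $A_0+\frac12B_0$, and the value is
\[
t'-2^{-q-1}B_0\le t'-2^{-L}<t .
\]

The instance has $O(sd+L)$ players and $d+O(\log s+\log L)$ rounds, and it can be computed in polynomial time. With $d$ unrestricted, this proves that \GKT is PSPACE-hard. Lemma~\ref{lem:balance} turns the instance into a balanced one with $2^d|\Phi|^{O(1)}$ players. For a language in \CHlog, this number is polynomial in the input length. Hence, \KT is \CHlog-hard.
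\end{proof}

\begin{corollary}\label{cor:pspace}
\KT is $\mathrm{PSPACE}$-hard if and only if $\CHlog=\mathrm{PSPACE}$. Moreover, even for $|C|=1$, it is not in $\mathrm{CH}$ unless $\mathrm{CH}$ collapses.
\end{corollary}
\begin{proof}
The first assertion holds because \KT is complete for \CHlog, a subclass of PSPACE that is closed under reductions. If the case $|C|=1$ lies in some level of CH, then that level contains $\CHlog\supseteq\mathrm{CH}$.
\end{proof}

\subsection{Parameterized Hardness}

Theorem~\ref{thm:main} settles the parameter $|C|$. For random game covers, it is shown in~\cite{CMZ25} that \GKT is NP-hard with a cover of size two. We modify that reduction in two ways. A selection gadget of logarithmic height makes it applicable to balanced tournaments, and a single ladder reduces the cover to one player. With an empty cover, \KT is solvable in polynomial time~\cite{RW09}.

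\begin{theorem}\label{thm:cover}
Consider instances with $t=1$ and a random game cover of size one. On these instances, \GKT is $\mathrm{NP}$-hard, and \KT has no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm W[1]$.
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique}. The input is a graph $H$ with vertex classes $V_1,\dots,V_k$, and the question is whether some clique contains a vertex of each class. This problem is NP-hard, and it is W[1]-hard with parameter $k$~\cite{FHRV09}. Let $\ell=\binom k2$. Let $S_1,\dots,S_\ell$ be the sets of edges between the pairs of classes, and let $S_{\ell+i}=V_i$ for $i\in[k]$. We may assume that $k\ge2$ and that all these sets are nonempty. Choose the least $a\ge0$ such that each of them has at most $2^a+1$ elements.

\subparagraph{Selection Gadget.} For each set $S_j$, create players $s_0,\dots,s_{2^a}$ that represent its elements, each element at least once. According to $j$, we call them \emph{edge players} or \emph{vertex players}. Also create coalition players $c_1,\dots,c_{2^a}$. For $i\in[2^a]$, players $c_i$ and $s_i$ meet in round $1$, and $c_i$ beats $s_i$. Join these games, and let the winner meet $s_0$ in round $a+2$. For all other pairs in the gadget, the player who comes first in the order $s_1,\dots,s_{2^a},s_0,c_1,\dots,c_{2^a}$ beats the other.

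After round $1$, every remaining coalition player loses to every remaining $s_i$. Hence, the gadget is won by $s_i$ for the least $i$ such that $c_i$ throws in round $1$, and by $s_0$ if there is no such $i$. So the coalition selects exactly one element of $S_j$, and it can select any element.

\subparagraph{The Ladder.} A player $r$ enters at level $a+2$ and is the first \emph{survivor}. For $j=1,\dots,\ell+k$, raise the gadget for $S_j$ to level $a+1+j$. Its winner meets the current survivor, and the winner of that game is the new survivor. The last survivor meets $e^*$ in the final. We set the probabilities as follows.
\begin{itemize}
\item Games between $r$ and edge players for $S_1,\dots,S_{\ell-1}$ are fair, and $r$ loses to the edge players for~$S_\ell$.
\item An edge player for $S_j$ beats an edge player for $S_{j'}$ whenever $j<j'$.
\item A player for an edge $e$ between $V_i$ and $V_{i'}$ loses to the players for vertices in $(V_i\cup V_{i'})\setminus e$ and beats all other vertex players.
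\item Player $e^*$ beats all edge players and loses to all vertex players.
\end{itemize}
Only games of $r$ are random, so $\{r\}$ is a random game cover.

\smallskip\noindent\emph{Correctness.} All selections are made before the first random game. After $\ell$ steps of the ladder, the survivor is one of the selected edge players, and each of them occurs with positive probability. Once a vertex player becomes the survivor, all later survivors are vertex players. Therefore, $e^*$ wins with probability one if and only if every selected edge player beats every selected vertex player. This says that each selected edge connects the selected vertices of its two classes. Such a selection exists exactly when $H$ has a multicolored clique.

The construction takes polynomial time, so \GKT is NP-hard. It has $a+\ell+k+3$ rounds, and all coalition players enter at level $0$. Lemma~\ref{lem:balance} gives a balanced instance with $2^{O(k^2)}|H|^{O(1)}$ players and the same random game cover. A polynomial-time algorithm for these instances would put \textsc{Multicolored Clique} in FPT.
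\end{proof}

\subsection{Hardness of Finding Best Responses}

\begin{theorem}\label{thm:br}
Every language in \CHlog can be decided in polynomial time with one call to \BRKT, and every language in $\mathrm{PSPACE}$ with one call to \BRGKT. This holds even if $|C|=1$, all probabilities are in $\{0,\frac12,1\}$, and the best response is unique.
\end{theorem}
\begin{proof}
Use the instances from the proof of Theorem~\ref{thm:main}. Since $B_0>0$, Claims~\ref{claim:stop} and~\ref{claim:lottery} show that throwing the first game is strictly worse than playing it if $\Phi$ is true, and strictly better if $\Phi$ is false. Lemma~\ref{lem:balance} preserves best responses.
\end{proof}

\section{Algorithmic Results}\label{sec:algo}

We now prove the upper bounds. Afterwards, we explain the conflict between Theorem~\ref{thm:main} and the dynamic program of~\cite{CMZ25}.

\subsection{Two Quantifiers per Round}

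\begin{theorem}\label{thm:upper}
Given an instance of \GKT with $h\ge1$ rounds, we can compute in polynomial time a counting formula with $2h$ quantifiers that is true if and only if the instance is a yes-instance. In particular, \KT is in \CHlog and \GKT is in $\mathrm{PSPACE}$.
\end{theorem}
\begin{proof}
Let $D$ be the product of the denominators of all probabilities $p(a,b)$. We simulate a round by a uniform vector $\omega\in[D]^n$. If the first player of the $i$th game wins with probability $p'$ under the chosen profile, then we let this player win exactly when $\omega_i\le p'D$. The next configuration $\nu(\sigma,\alpha,\omega)$ can be computed in polynomial time from the configuration $\sigma$, the profile $\alpha$, and $\omega$.

Let $R=D^{nh}$ and $W_j(\sigma)=D^{n(h-j)}\val_j(\sigma)$. By~\eqref{eq:bellman},
\[
W_j(\sigma)=\max_\alpha\sum_{\omega\in[D]^n}W_{j+1}\bigl(\nu(\sigma,\alpha,\omega)\bigr),
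\]
so each $W_j(\sigma)$ is an integer in $\{0,\dots,R\}$. A \emph{target} after round $j$ is a pair $(\sigma,a)$, where $\sigma$ is a configuration after that round and $a\in\{0,\dots,R+1\}$. It is \emph{met} if $W_j(\sigma)\ge a$. The instance is a yes-instance if and only if $(\sigma_0,\lceil tR\rceil)$ is met.

Let $m\ge n$ be least with $2^m\ge D^nR+R+1$. It is polynomial in the input size. A string in $\{0,1\}^m$ encodes a profile by using one bit for each coalition player. If two opponents are both told to throw, we let neither throw. Separately, we use the first $D^nR$ strings $y\in\{0,1\}^m$ to encode the pairs $(\omega,b)\in[D]^n\times[R]$, and the next $R+1$ strings to encode the integers $0,\dots,R$.

Let $(\sigma,a)$ be a target after round $j<h$, let $\alpha$ be a profile, and put $\hat\sigma=\nu(\sigma,\alpha,(1,\dots,1))$. The \emph{successor} of $(\sigma,a)$ under $\alpha$ and $y$ is
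\begin{itemize}
\item $(\nu(\sigma,\alpha,\omega),b)$, if $y$ encodes the pair $(\omega,b)$;
\item $(\hat\sigma,0)$, which is always met, if $y$ encodes one of the integers $a,\dots,R$;
\item $(\hat\sigma,R+1)$, which is never met, in all other cases.
\end{itemize}
An integer $W\in\{0,\dots,R\}$ equals the number of $b\in[R]$ with $W\ge b$. Hence, the number of strings $y$ whose successor is met is
\[
\sum_\omega W_{j+1}\bigl(\nu(\sigma,\alpha,\omega)\bigr)+(R+1-a).
\]
So $(\sigma,a)$ is met if and only if there is an $\alpha$ for which this number is at least $R+1$. By induction, the required formula is
\[
\exists\alpha_1\ \mathsf C^{R+1}y_1\ \cdots\ \exists\alpha_h\ \mathsf C^{R+1}y_h\ \varphi ,
\]
where $\varphi$ starts at $(\sigma_0,\lceil tR\rceil)$, follows the $h$ successors given by its inputs, and checks whether the last target is met. This takes polynomial time, since $W_h$ just records whether $e^*$ is the winner. In a balanced tournament, $h=\log n$.
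\end{proof}

\begin{corollary}\label{cor:br}
Under polynomial-time Turing reductions, \BRKT is equivalent to \KT, and \BRGKT is equivalent to \GKT. This remains true if the best response problems are restricted to $|C|=1$.
\end{corollary}
\begin{proof}
Theorems~\ref{thm:br} and~\ref{thm:upper} reduce each decision problem to its best response problem with $|C|=1$. Conversely, in the proof of Theorem~\ref{thm:upper} we can start from any target $(\sigma_0,a)$, and we can make $\varphi$ reject unless the first profile has some prescribed entries. By the reduction in Theorem~\ref{thm:main}, an oracle for the decision problem evaluates these formulas. We find $W_0(\sigma_0)$ by binary search, and then fix the entries of an optimal first profile one at a time.
\end{proof}

\subsection{Winning with Certainty}

\begin{theorem}\label{thm:sure}
For $t=1$, \KT is \PHlog-complete. For $t=1$ and every fixed bound on $|C|$, both \KT and \GKT are in $\mathrm{coNP}$.
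\end{theorem}
\begin{proof}
In the notation above, $\val_j(\sigma)=1$ if and only if there is an $\alpha$ such that $\val_{j+1}(\nu(\sigma,\alpha,\omega))=1$ for all $\omega$. Thus, the value is one if and only if
\[
\exists\alpha_1\,\forall\omega_1\cdots\exists\alpha_h\,\forall\omega_h:\quad e^*\text{ wins the resulting play},
\]
where a string in $\{0,1\}^m$ encodes a vector $\omega_j$ through its residue modulo $D^n$. This proves containment in \PHlog.

Hardness follows from the reduction in~\cite[Section~3.1]{CMZ25}. It maps a quantified Boolean formula $\Psi$ with $k$ quantifier blocks and a 3-CNF matrix to an equivalent instance of \KT with $t=1$, in time $2^{O(k)}|\Psi|^{O(1)}$. A circuit matrix can be converted to 3-CNF with one more existential block, and the running time is polynomial for logarithmic $k$.\footnote{A remark in~\cite{CMZ25} also allows polylogarithmically many blocks. The construction has $2^{\Omega(k)}$ players, however, so in that range its size is only quasi-polynomially bounded.}

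For the second assertion, consider a tree of configurations with root $\sigma_0$ and depth $h$. A node at depth $j<h$ has exactly one child for each permitted set of throwing players among the coalition players who play in round $j+1$. This child must be a configuration that then follows with positive probability. By~\eqref{eq:bellman} and induction, the value is less than one if and only if there is such a tree in which $e^*$ is the winner at no leaf. Along a path, each coalition player throws at most once, so the tree has at most $(h+1)^{|C|}$ leaves. For bounded $|C|$, it is a certificate for no-instances that can be checked in polynomial time.
\end{proof}

\subsection{The Dynamic Program for Small Coalitions}\label{sec:dp}

The algorithm in~\cite[Section~4]{CMZ25} works on the \emph{coalition skeleton}, the union of the paths from the coalition players' leaves to the root. It chooses the profile for a round as a function of the players at the current level of the skeleton and their opponents. It averages over later opponents only after this choice. A strategy, however, sees the whole configuration, which carries information about those later opponents. The hardness proof in~\cite[Section~3.1]{CMZ25} itself relies on this, since the coalition reacts there to gadgets that contain no coalition player.

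\begin{example}
Let $C=\{c\}$ and seed $16$ players as
\[
(c,\ast,o,\ast,a,b,\ast,\ast,\ e^*,\ast,\ast,\ast,\ast,\ast,\ast,\ast),
\]
where each $\ast$ is a dummy. The game between $a$ and $b$ is fair. Player $c$ beats $o$, player $o$ beats $a$ and $b$, and both $a$ and $b$ beat $c$. Finally, $p(e^*,a)=0$, $p(e^*,o)=\frac12$, and $p(e^*,b)=1$.

If $c$ throws in round $1$ or $2$, then $o$ reaches the final. Otherwise, the winner of the game between $a$ and $b$ does. That game is played in round $1$, and $c$ meets $o$ in round $2$. By throwing exactly when $a$ has won, $c$ achieves the value $\frac12\cdot\frac12+\frac12\cdot1=\frac34$. The dynamic program makes the decision for round $2$ knowing only that $c$ faces $o$. Both options are then worth $\frac12$, and it returns $\frac12$.
\end{example}

By Theorem~\ref{thm:main}, the bound $n^{O(|C|)}$ cannot be restored for \GKT unless $\mathrm P=\mathrm{PSPACE}$, nor for \KT unless $\mathrm P=\CHlog$. The other two conclusions drawn from the dynamic program remain true. Containment in PSPACE is part of Theorem~\ref{thm:upper}. Fixed-parameter tractability of \KT with respect to $|C|+x$ follows from the counting argument in~\cite{CMZ25}: a play is determined by the numbers of games won by the players in the coalition and in a minimum random game cover. So at most $(\log n+1)^{|C|+x}$ configurations are reachable in each round, and one can evaluate~\eqref{eq:bellman} on all of them.

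\section{Conclusion}

Adaptive manipulation of a balanced knockout tournament is exactly as hard as evaluating logarithmically many counting quantifiers, and one manipulator already accounts for this complexity. Whether the problem is PSPACE-hard is therefore equivalent to the question whether $\CHlog=\mathrm{PSPACE}$, which remains open. Two questions about tournaments seem to us the natural next steps.
\begin{itemize}
\item The values of our yes- and no-instances differ by an exponentially small amount. How hard is it to approximate the value within a constant additive error when the coalition is large?
\item Our reductions use cyclic winning relations. Does the problem become easier when the probabilities are monotone with respect to a ranking of the players?
\end{itemize}

\end{document}
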